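\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\bbQ}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks-nonum}{Remarks}

\begin{document}

\title[Squares in recurrence sequences]{Sharp bounds on the number of squares in
recurrence sequences with arbitrary initial values and solutions of $aX^{2}-bY^{4}=c$}
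\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voutier conjectured that a binary recurrence sequence attached to a real quadratic
unit contains at most four distinct squares, whatever its initial values. We prove
this for every unit of odd trace, and for all but $O(\sqrt{x})$ of the traces up to
$x$. For all but finitely many units outside $\bbQ(\sqrt{2})$, we show that the
number of exceptional sequences, up to shifts and scaling, is at most an absolute
constant. The bound four is best possible. We also show that, for every $c \neq 0$,
the equation in the title has at most two positive solutions for all but finitely
many $(a,b)$. Except for odd traces, the proofs use the recently proved inequality of
Vojta.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Through the work of Ljunggren and his successors, sharp bounds for the number of
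positive solutions of $aX^{2}-bY^{4}=c$ are known when $c$ divides $4$ (see
\cite{Akh,V2} and their references). For other $c$, the solutions of the underlying
quadratic equation fall into several binary recurrence sequences. Each contains only
finitely many squares \cite{Pet,SS}, and the basic question is how many.

Let $a$, $b$ and $d$ be positive integers with $d$ not a square, and let
$\varepsilon=(t+u\sqrt{d})/2$ be a unit, where $t$ and $u$ are positive integers. Put
\begin{equation}\label{eq:voutier}
x_{k}+y_{k}\sqrt{d}=\bigl(a+b^{2}\sqrt{d}\bigr)\varepsilon^{2k} \qquad (k \in \bbZ).
\end{equation}
The following is the general assertion of Conjecture~1.1 in \cite{V1}.

\begin{conjecture}[Voutier]\label{conj}
At most four distinct integer squares occur among the $y_{k}$.
\end{conjecture}

Voutier \cite{V1,V2} used the hypergeometric method to obtain sharper bounds when
$y_{0}=1$ and $d-a^{2}$ is a square or is close to a prime power. He extended the
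method to other $y_{0}$, under restrictions on the norm, in \cite{V3}. For odd $t$,
Cohn \cite{Cohn} treated such equations by quadratic residues. The difficulty with
arbitrary initial values is that approximation methods only control terms which are
large compared with those values, and there can be any number of other terms.

Vojta's general $abc$ conjecture \cite{Voj1} has recently been proved in a preprint
of OpenAI \cite{OAI}; for the $abc$ conjecture itself, see also \cite{AAC}. It
confines the solutions of a problem like ours to an unspecified subvariety. To obtain
a sharp bound one must still determine which subvarieties can occur, and that is our
main task.

\subsection{Results}

Let $T \geq 3$ be an integer, $\alpha=(T+\sqrt{T^{2}-4})/2$ and $\bbK=\bbQ(\alpha)$.
A \emph{$T$-sequence} is a sequence $(y_{k})_{k \in \bbZ}$ of rational numbers, not
all zero, with
\[
y_{k+1}=Ty_{k}-y_{k-1}.
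\]
The sequences \eqref{eq:voutier} are $T$-sequences with $T=t^{2}-2N(\varepsilon)$. We
call a $T$-sequence \emph{exceptional} if $y_{k}$ is the square of a rational number
for at least five indices $k$. Two sequences are \emph{equivalent} if they differ by
a shift of the index and multiplication by a non-zero rational square.

We call $T$ \emph{special} if $T-2$ is a square, or if $\alpha=2\gamma^{2}$ or
$\alpha=4\gamma^{4}$ for some $\gamma \in \bbK$.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $T_{0}$ with the following property. Suppose
that $\bbK \neq \bbQ(\sqrt{2})$, and that $T \geq T_{0}$ or $T$ is not special. Then,
apart from at most $C$ equivalence classes, every $T$-sequence has at most four
square terms.
\end{theorem}

For almost all units there are no exceptions at all.

\begin{theorem}\label{thm:none}
{\rm (a)} If $T$ is odd, then every $T$-sequence has at most four square terms.

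\noindent
{\rm (b)} The same holds for $T=t^{2} \pm 2$, for all but $O(\sqrt{x})$ integers $t$
with $3 \leq t \leq x$.

In particular, Conjecture~$\ref{conj}$ holds for all $a$, $b$, $d$ and $u$ when $t$ is
odd, and when $t$ lies outside a set of density zero.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $d \geq T_{0}+2$, that $2d$ is not a square and that $X^{2}-dY^{2}=-4$
is solvable in positive integers. For all but at most $C$ integers $b>1$ prime to
$2d$, the equation
\[
X^{2}-dY^{4}=-b
\]
has at most $2^{\omega(b)+1}$ coprime positive solutions, where $\omega(b)$ is the
number of primes dividing $b$.
\end{corollary}

When the right-hand side is fixed instead, the classical bound of two holds for every
$c$, however many prime factors it has, with finitely many exceptions.

\begin{theorem}\label{thm:c}
Let $c$ be a non-zero integer. For all but finitely many pairs of positive integers
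$(a,b)$, the equation $aX^{2}-bY^{4}=c$ has at most two solutions in positive
integers.
\end{theorem}

\begin{remarks-nonum}
(1) Theorems~\ref{thm:main} and \ref{thm:c} become false if four is replaced by three,
or two by one. See Section~\ref{sect:egs}.

(2) Section~\ref{sect:lemmas} and Theorem~\ref{thm:none}(a) do not depend on
\cite{OAI}. Theorem~\ref{thm:c} needs only the $abc$ inequality over $\bbQ$. The other
results use \cite{OAI} only through Theorem~\ref{thm:vojta} below, which is Vojta's
conjecture in its usual form.

(3) We do not prove Conjecture~\ref{conj} in full. We have not computed $C$ or
$T_{0}$, nor shown that the possible exceptions are absent. Our argument also fails
for even $T$ when $\bbK=\bbQ(\sqrt{2})$, the field of Ljunggren's equation
$X^{2}+1=2Y^{4}$.
\end{remarks-nonum}

In Section~\ref{sect:lemmas}, we study algebraic families of sequences with five
squares whose indices move apart. In Section~\ref{sect:prop}, we show that infinitely
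many widely spaced exceptions would produce such a family. The results above are
deduced in Section~\ref{sect:proofs}, and Section~\ref{sect:egs} contains the
examples.

\section{Lemmas about sequences with five squares}\label{sect:lemmas}

Every $T$-sequence has the form $y_{k}=A\alpha^{k}+B\alpha^{-k}$, where $A$ and $B$ are
non-zero conjugate elements of $\bbK$. So we study the equations
\begin{equation}\label{eq:z}
z_{i}^{2}=Au_{i}+B/u_{i} \qquad (i=1,\ldots,5),
\end{equation}
in which the $u_{i}^{2}$ are distinct. Put $D_{ij}=u_{i}/u_{j}-u_{j}/u_{i}$. Over any
field, \eqref{eq:z} is solvable for $A$ and $B$ if and only if
\begin{equation}\label{eq:conic}
D_{jl}z_{i}^{2}+D_{li}z_{j}^{2}+D_{ij}z_{l}^{2}=0
\end{equation}
for all $i,j,l$, and the solution is then unique.

\begin{lemma}\label{lem:val}
The differences of five distinct integers $k_{1},\ldots,k_{5}$ have at least three
distinct $2$-adic valuations. In particular, there are $i,j,l$ with $k_{j}>k_{i}$,
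$4 \mid k_{j}-k_{i}$ and $\ord_{2}(k_{l}-k_{i})<\ord_{2}(k_{j}-k_{i})$.
\end{lemma}

\begin{proof}
If only two valuations occurred, then two binary digits would distinguish the five
integers. For the second statement, take a difference of greatest valuation.
\end{proof}

The next lemma is a form of the quadratic residue argument of Cohn \cite{Cohn}.

\begin{lemma}\label{lem:local}
Consider a discretely valued field of residue characteristic other than $2$. Suppose
that $u_{i},u_{j},u_{l}$ are units, that $u_{j} \equiv -u_{i}$ and
$u_{l} \not\equiv \pm u_{i}$ in the residue field, and that $D_{ij}$ has odd
valuation. If \eqref{eq:conic} holds with $z_{i},z_{j},z_{l}$ not all zero, then
$z_{i}/z_{j}$ is a unit and $(z_{i}/z_{j})^{2} \equiv -1$.
\end{lemma}

\begin{proof}
Since $D_{ij} \neq 0$, we can scale so that $z_{i}$ and $z_{j}$ are integral and one
is a unit. Then $D_{ij}z_{l}^{2}$ is integral. It is zero or has odd valuation, so it
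lies in the maximal ideal. As $D_{jl} \equiv D_{li} \not\equiv 0$, we get
$z_{i}^{2}+z_{j}^{2} \equiv 0$.
\end{proof}

For the rest of this section, assume that $\bbK \neq \bbQ(\sqrt{2})$. Let $\iota$ be
the automorphism of $\bbK(s)$ that inverts both $\alpha$ and $s$. Its fixed field,
$\bbF$, is the function field of a conic over $\bbQ$. For $s_{0} \in \Qbar^{*}$, let
$\kappa(s_{0})$ be the field of values at $s_{0}$ of the elements of $\bbF$ with no
pole there.

Call an integer $r$ \emph{bad} if $\alpha^{r}=\eta^{2}$ for some $\eta \in \bbK$ of
norm $-1$, or if $\alpha^{r}=4\gamma^{4}$ for some $\gamma \in \bbK$. By conjugation,
$r$ is bad if and only if $-r$ is.

\begin{lemma}\label{lem:bad}
{\rm (a)} If there is a bad integer, then $T$ is special and all bad integers have
the same $2$-adic valuation.

\noindent
{\rm (b)} If $r$ is not bad and $n$ is a non-zero integer, then there is an $s_{0}$
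with $\alpha^{r}s_{0}^{n}=-1$ and $\sqrt{-1} \notin \kappa(s_{0})$.
\end{lemma}

\begin{proof}
(a) Badness depends only on $\pm r$ modulo $4$. If $1$ is bad, then $\alpha$ is a
square in $\bbK$, and either $T-2=(\operatorname{Tr}\eta)^{2}$ or
$\alpha=4\gamma^{4}$. If an even $r$ is bad, then $\alpha^{r/2}=2\gamma^{2}$. Since
$2$ is not a square in $\bbK$, it follows that $r/2$ is odd and that $\alpha$ is twice
a square. For the same reason, the two cases exclude each other.

(b) We may assume that $n>0$. Put $\beta=\alpha^{-r}$, and suppose first that $n$ is a
power of $2$. As $\beta$ is positive and not of the form $4\gamma^{4}$, Capelli's
theorem shows that $X^{n}+\beta$ is irreducible over $\bbK$. Let $s_{0}$ be a root.
Then $1/s_{0}$ is a root of the conjugate polynomial. So $\bbK(s_{0})$ has an
automorphism $\sigma$ inverting $\alpha$ and $s_{0}$, and $\sigma$ fixes
$\kappa(s_{0})$.

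Suppose that $\sqrt{-1} \in \bbK(s_{0})$. Then $n>1$ and $X^{n}+\beta$ is reducible
over $\bbK(\sqrt{-1})$, so $-\beta$ is a square in that field. Hence $\beta=\eta^{2}$
with $\eta \in \bbK$, and $\eta$ has norm $1$ because $r$ is not bad. Thus
$s_{0}^{n/2}/\eta$ is a square root of $-1$ which $\sigma$ inverts. So
$\sqrt{-1} \notin \kappa(s_{0})$.

In general, let $n'$ be the odd part of $n$. The case just treated gives a place of
$\bbF \cap \bbK(s^{n'})$ whose residue field does not contain $\sqrt{-1}$. This
subfield has odd index $n'$ in $\bbF$, so some place of $\bbF$ above it has odd
residue degree. That place gives the required $s_{0}$.
\end{proof}

A \emph{$T$-family} is a solution of \eqref{eq:z} with $A,B \in \bbK(s)$, with
$z_{1},\ldots,z_{5} \in \bbF$ not all zero, and with
\[
u_{i}=\alpha^{k_{i}}s^{n_{i}},
\]
where the integers $k_{i}$ are distinct and the integers $n_{i}$ are not all equal.
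Applying $\iota$ shows that $B=\iota(A)$, so $AB \neq 0$.

\begin{lemma}\label{lem:shape}
If a $T$-family exists, then $T$ is special. The $n_{i}$ take two values, one of them
three times and the other twice, and $k_{i}-k_{j}$ is even whenever $n_{i}=n_{j}$.
\end{lemma}

\begin{proof}
Suppose that $n_{i} \neq n_{j}$ and that $k_{j}-k_{i}$ is not bad. By
Lemma~\ref{lem:bad}(b), there is an $s_{0}$ at which $u_{j}=-u_{i}$ and for which
$\sqrt{-1} \notin \kappa(s_{0})$. The zero of $D_{ij}$ at $s_{0}$ is simple. So
Lemma~\ref{lem:local} forces
\[
\alpha^{k_{l}-k_{i}}s_{0}^{n_{l}-n_{i}}=\pm 1 \qquad (l=1,\ldots,5).
\]
Taking absolute values, we see that the $n_{l}$ are distinct and that the vectors
$(k_{l}-k_{i},n_{l}-n_{i})$ generate a cyclic group. The character
$(k,n) \mapsto \alpha^{k}s_{0}^{n}$ of this group has values $\pm 1$, and its value for
$l=j$ is $-1$. So that vector is an odd multiple of a generator, and $k_{j}-k_{i}$ has
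the least $2$-adic valuation of all the differences of the $k_{l}$.

As the $n_{l}$ are distinct, this argument applies to every difference that is not
bad. By Lemma~\ref{lem:bad}(a), at most two valuations occur, contrary to
Lemma~\ref{lem:val}.

Hence $k_{j}-k_{i}$ is bad whenever $n_{i} \neq n_{j}$, and $T$ is special. The
differences of three integers cannot all have the same valuation, so the $n_{i}$ take
exactly two values. If $n_{i}=n_{j}$, then $k_{i}-k_{j}$ is a difference of two bad
integers and so is even.

Finally, suppose that $n_{1}=\cdots=n_{4}$. Then $(z_{1}:\cdots:z_{4})$ lies on a
smooth intersection of two quadrics with constant coefficients. This curve has genus
one, so the point is constant. After scaling, $As^{n_{1}}$ and $Bs^{-n_{1}}$ are
non-zero constants. But then $Au_{5}+B/u_{5}$ has simple zeros and is not a square.
\end{proof}

The remaining shape arises for all units of norm $-1$, and we exclude it by a global
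argument. The use of a product of curves below follows Berger \cite{Ber} and Ulmer
\cite{Ulm}. Let $\Psi_{m}$ be the minimal polynomial of $2\cos(2\pi/m)$.

\begin{lemma}\label{lem:surface}
Given a $T$-family, put $N=2(\max n_{i}-\min n_{i})$. There is an integer $g \geq 2$,
with $2g=k_{j}-k_{i}$ for some pair satisfying $n_{i}=n_{j}$, such that every prime
factor of $\Psi_{4g}(T)$ divides $gN$.
\end{lemma}

\begin{proof}
The three distances between three distinct integers are not all equal. So, by
Lemma~\ref{lem:shape}, we can renumber so that
\[
n_{1}=n_{2} \neq n_{3}=n_{4}, \qquad k_{2}-k_{1}=2g, \qquad k_{4}-k_{3}=2g',
\]
with $g>g' \geq 1$. Suppose that a prime $p \nmid gN$ divides $\Psi_{4g}(T)$, and let
$\fp$ be a prime of $\bbK$ above $p$. Then $\alpha$ has order exactly $4g$ modulo
$\fp$. With $e=\alpha^{g}$ and $e'=\alpha^{g'}$, we therefore have
\begin{equation}\label{eq:red}
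e^{4} \equiv 1, \qquad e'^{4} \not\equiv 1 \pmod{\fp}.
\end{equation}

Define
\[
f_{e}(\mu)=\frac{e^{2}\mu^{2}-1}{e^{2}-\mu^{2}},
\quad \text{so that} \quad
f_{e}(1/\mu)=\frac{1}{f_{e}(\mu)} \quad \text{and} \quad f_{e}(\pm 1)=1.
\]
Equation \eqref{eq:z} gives $f_{e}(z_{2}/z_{1})=u_{1}u_{2}A/B$ and
$f_{e'}(z_{4}/z_{3})=u_{3}u_{4}A/B$. So, for some integer $r$,
\begin{equation}\label{eq:ratio}
f_{e'}(z_{4}/z_{3})/f_{e}(z_{2}/z_{1})=\alpha^{r}s^{\pm N}.
\end{equation}

(i) \emph{A rational elliptic surface.} Let $S_{1}$ be the blow-up of
$\bbP^{1} \times \bbP^{1}$, with coordinates $(\mu,\nu)$, at the eight points
$(\pm e,\pm e')$ and $(\pm 1/e,\pm 1/e')$. These are the base points of the pencil of
$(2,2)$-curves defined by $\lambda=f_{e'}(\nu)/f_{e}(\mu)$. So $\lambda$ makes $S_{1}$ a
relatively minimal rational elliptic surface, with Picard number $10$. Its fibres at
$0$ and $\infty$ have type $I_{4}$. The involution $\tau(\mu,\nu)=(1/\mu,1/\nu)$ lifts
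to $S_{1}$ and inverts $\lambda$.

Let $\Gamma$ be the cycle on $S_{1}$ obtained by pushing forward the $s$-line under
$(z_{2}/z_{1},z_{4}/z_{3})$. The surface $S_{1}$ is defined over $\bbQ$. So is
$\Gamma$, because the $z_{i}$ lie in $\bbF$. Now the conjugation of $\bbK$ and $\tau$
act in the same way on the Picard group of $S_{1}$: both preserve the two rulings, and
they induce the same permutation of the eight points. Writing $\equiv$ for numerical
equivalence, we obtain
\begin{equation}\label{eq:tau}
\tau\Gamma \equiv \Gamma.
\end{equation}

(ii) \emph{Base change.} From now on we work over $\Qbar$. Let
$\rho \colon S_{N} \to S_{1}$ be the base change by $\lambda=w^{N}$. The surface
$S_{N}$ is smooth except for $A_{N-1}$ singularities at the nodes of the fibres
$w=0,\infty$. By \eqref{eq:ratio}, it has a section $\Sigma$ with
$\rho_{*}\Sigma=\Gamma$.

The minimal resolution of $S_{N}$ is a relatively minimal elliptic surface with Euler
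number $12N$, so its sections have self-intersection $-N$. The curve $\Sigma$ meets at
most two singular points of $S_{N}$. Each adds a term of the form
$j(N-j)/N \leq N/4$ to its self-intersection. Hence
\begin{equation}\label{eq:neg}
\Sigma^{2} \leq -N/2<0.
\end{equation}

(iii) \emph{The Picard number of $S_{N}$.} Let $\cX$ and $\cX'$ be the smooth
projective curves $x^{N}=f_{e}(\mu)$ and $x'^{N}=f_{e'}(\nu)$. The curve $\cX$ has
genus $N-1$ and the model
\[
y^{2}=(x^{N}+e^{2})(x^{N}+e^{-2}),
\]
and similarly for $\cX'$. Since $p \nmid N$ and $N$ is even, \eqref{eq:red} shows that
$\cX'$ has good reduction at $\fp$, while $\cX$ reduces to two rational curves meeting
transversally in $N$ points. One Jacobian therefore has good reduction and the other
has purely toric reduction. So there is no non-zero homomorphism between them, and
$\cX \times \cX'$ has Picard number $2$.

Let $S$ be the blow-up of $\cX \times \cX'$ at the eight points where $x=x'=0$ or
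$x=x'=\infty$. It has Picard number $10$, and $w=x'/x$ is a morphism on it. We obtain
finite surjective morphisms $S \to S_{N} \to S_{1}$. Pull-back along them is injective
on rational numerical classes, so every such class on $S_{N}$ comes from $S_{1}$. In
particular,
\begin{equation}\label{eq:class}
N\Sigma \equiv \rho^{*}\Gamma.
\end{equation}

(iv) \emph{The contradiction.} Choose $w_{0}$ with $w_{0}^{N}=-1$, and lift $\tau$ to
$S_{N}$ by $w \mapsto w_{0}^{2}/w$. By \eqref{eq:tau} and \eqref{eq:class},
$\tau\Sigma \equiv \Sigma$. By \eqref{eq:neg}, these two irreducible curves have
negative intersection number, so they are equal. The point of $\Sigma$ above $w_{0}$ is
therefore fixed by $\tau$. At this point $\mu,\nu \in \{\pm 1\}$, and so $\lambda=1$.
But $\lambda=w_{0}^{N}=-1$.
\end{proof}

\section{Proposition~\ref{prop} and its proof}\label{sect:prop}

By a \emph{solution} we mean a triple $(T,\mathbf{k},z)$, where
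$0=k_{1}<\cdots<k_{5}$ and $z=(z_{1}:\cdots:z_{5}) \in \bbP^{4}(\bbQ)$, such that some
$T$-sequence has $y_{k_{i}}=z_{i}^{2}$ for all $i$. After a shift, every exceptional
sequence gives a solution. A solution determines the sequence up to equivalence.

\begin{proposition}\label{prop}
{\rm (a)} There are absolute constants $L$ and $T_{0}$ such that $k_{5} \leq L$ for
every solution in which $T$ satisfies the hypotheses of Theorem~$\ref{thm:main}$.

\noindent
{\rm (b)} For each $\mathbf{k}$, the Zariski closure of the set of points $(T,z)$
arising from solutions is a finite union of points and of curves on which $T$ is not
constant.
\end{proposition}

\subsection{Proof overview}

We regard the powers $\alpha^{k_{i}}$ as the coordinates of an integral point on a
torus $G$. An infinite sequence of solutions then determines a variety $V$ over $G$, of
relative dimension at most one. Vojta's inequality rules out relative dimension one.
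This step is in the spirit of Vojta's treatment of B\"uchi's problem \cite{Voj2}. In
relative dimension zero, we use the principle that a cover of a torus with many
integral points is unramified (compare \cite{Zan}). This produces a $T$-family, to
which Section~\ref{sect:lemmas} applies.

\subsection{Prerequisites}

Heights are absolute and logarithmic. A sequence of points on an irreducible variety
over $\Qbar$ is \emph{generic} if each proper closed subset contains only finitely many
of its terms.

\begin{theorem}[Vojta's inequality \cite{Voj1,OAI}]\label{thm:vojta}
Let $X$ be a smooth projective variety over a number field $F$, let $E$ be a simple
normal crossings divisor and let $\cA$ be an ample divisor. Fix a model of $(X,E)$ over
a ring of $S$-integers, an integer $r \geq 1$ and $\epsilon>0$. Outside a proper closed
subset of $X$, all points $P$ with $[F(P):F] \leq r$ satisfy
\[
h_{K_{X}+E}(P) \leq N^{(1)}(P)+\fd(P)+\epsilon h_{\cA}(P)+O(1).
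\]
Here $\fd(P)$ is the logarithm of the root discriminant of $F(P)$, and
$N^{(1)}(P)=[F(P):\bbQ]^{-1}\sum \log N\fp$, summed over the primes of $F(P)$ outside
$S$ at which $P$ meets $E$.
\end{theorem}

\begin{theorem}[Kawamata {\cite[Theorem~27]{Kaw}}]\label{thm:kaw}
Let $V'$ be a normal variety with a finite surjective morphism to a torus $G$. There
are a subtorus $G'$, a finite \'etale cover $\widetilde{V} \to V'$ and a normal variety
$Y$, finite over $G/G'$, with the following properties. The map
$\widetilde{V} \to G/G'$ factors through a fibre bundle $\widetilde{V} \to Y$ whose
fibres are tori isogenous to $G'$, and $Y$ is a point or is of logarithmic general
type.
\end{theorem}

\subsection{Choice of $G$ and $V$}\label{subsect:choice}

Take an infinite sequence of solutions. We suppress its index and pass to subsequences
freely. Implied constants may depend on the sequence, but not on its terms.

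We may assume that $T$ is constant or tends to infinity. By a diagonal argument, we may
also assume that each integer linear form in $\mathbf{k}$ is eventually constant or
tends to $\pm\infty$. The forms of the first kind make up a saturated subgroup of
$\bbZ^{5}$. Extending a basis of it to a basis of $\bbZ^{5}$, we can write
\[
k_{i}=r_{i}+\sum_{j=1}^{m} M_{ij}\ell_{j}.
\]
Here the $r_{i}$ and $M_{ij}$ are fixed integers, the integers $\ell_{j}$ are
$O(k_{5})$, and every non-zero integer linear form in the $\ell_{j}$ tends to
$\pm\infty$.

Let $\xi_{0},\ldots,\xi_{m}$ be coordinates on $\bbG_{\mathrm{m}}^{m+1}$. If
$T \to \infty$, put $G=\bbG_{\mathrm{m}}^{m+1}$. If $T$ is constant, put
$G=\{\alpha\} \times \bbG_{\mathrm{m}}^{m}$, regarded as a torus of dimension $m$. The
points
\[
\gamma=(\alpha,\alpha^{\ell_{1}},\ldots,\alpha^{\ell_{m}})
\]
are generic in $G$. Indeed, if we group the terms of a non-zero Laurent polynomial on
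$G$ by their monomials in $\xi_{1},\ldots,\xi_{m}$, then one group eventually dominates
the others at $\gamma$.

Put $u_{i}=\xi_{0}^{r_{i}}\prod_{j} \xi_{j}^{M_{ij}}$, so that
$u_{i}(\gamma)=\alpha^{k_{i}}$. Let $V \subset G \times \bbP^{4}$ be a minimal closed
subset containing $P=(\gamma,z)$ for infinitely many terms, and keep only those terms.
Then $V$ is irreducible, the points $P$ are generic in $V$, and $V$ dominates $G$.

The relations \eqref{eq:conic} hold on $V$. Hence $A/B$ and
\[
v_{i}=u_{i}^{2}A/B
\]
are rational functions on $V$. A general point of $V$ is determined, up to the signs of
the $z_{i}$, by its image in $G$ and the value of $v_{1}$. So $\dim V$ is $\dim G$ or
$\dim G+1$.

\subsection{$\dim V=\dim G+1$}\label{subsect:big}

We show that this case cannot occur. Here each $v_{i}$ is transcendental over
$\Qbar(G)$. Choose a smooth projective model $X$ of $V$, over a number field, on which
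all the $\xi_{j}$ and $v_{i}$ are morphisms to $\bbP^{1}$. We may arrange that the
union $E$ of the zeros and poles of the $\xi_{j}$, $v_{i}$ and $1+v_{i}$ has simple
normal crossings.

Let $\Omega$ be an invariant form of top degree on $G$. The non-zero form
$\omega=d\log v_{i} \wedge \Omega$ does not depend on $i$. We claim that
\begin{equation}\label{eq:forms}
\omega, \qquad \frac{\omega}{1+v_{i}}, \qquad
\frac{\omega}{(1+v_{i})(1+v_{j})} \quad (i \neq j)
\end{equation}
are sections of $K_{X}+E$. For the second form, use
\[
\frac{d\log v}{1+v}=d\log \frac{v}{1+v}.
\]
If $v_{i}/v_{j}$ is not constant, then $\omega$ is the wedge of
$d\log v_{i} \wedge d\log v_{j}$ with an invariant form on $G$, and the same identity
deals with the third form. If $v_{i}/v_{j}$ is constant, then it is not $1$, and we use
partial fractions.

Now evaluate at $P$, where $v_{i} \in \bbK$ has norm $1$. For a prime $\fp$ of $\bbK$,
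put $w_{\fp}=\frac{1}{2}\log N\fp$. Define
\[
h_{0}=\sum_{\fp} \max\bigl(0,\ord_{\fp}(A/B)\bigr)w_{\fp},
\qquad
h_{\infty}=\frac{1}{2}\sum_{i=1}^{5} \bigl|\log|v_{i}|\bigr|.
\]
Since $v_{j}/v_{i}=\alpha^{2(k_{j}-k_{i})}$, we have
\begin{equation}\label{eq:H}
\begin{gathered}
H:=\sum_{i=1}^{5} h(v_{i})=5h_{0}+h_{\infty},\\
h_{\infty} \geq (k_{5}-k_{1}+k_{4}-k_{2})\log\alpha \geq (k_{5}+2)\log\alpha.
\end{gathered}
\end{equation}

For each $\fp$, let $e_{1} \geq \cdots \geq e_{5}$ be the numbers
$\max(0,\ord_{\fp}(1+v_{i}))$ in decreasing order. The coordinates of $\gamma$ are
units, and the discriminant of $\bbK$ divides $T^{2}-4$. So
\begin{equation}\label{eq:N}
N^{(1)}(P) \leq 2h_{0}+\sum_{\fp:\, e_{1}>0} w_{\fp}+O(1),
\qquad
\fd(P) \leq \log\alpha+O(1).
\end{equation}

On the other hand, $h_{K_{X}+E}(P)+O(1)$ is at least the height of the projective point
given by the sections \eqref{eq:forms}, normalised by dividing by $\omega$. A prime
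$\fp$ contributes $(e_{1}+e_{2})w_{\fp}$ to this height. We compare this with its
contribution, $\frac{1}{2}\sum e_{i}w_{\fp}$, to
\begin{equation}\label{eq:half}
\frac{1}{2}\sum_{i=1}^{5} h\Bigl(\frac{1}{1+v_{i}}\Bigr)=\frac{H}{2}+O(1).
\end{equation}

Suppose that $e_{1}>0$. Then all the $v_{i}$ are units at $\fp$. As
$1+v_{i}=u_{i}z_{i}^{2}/B$, the $e_{i}$ all have the same parity. So
$e_{1}+e_{5} \geq 2$, which together with $e_{2} \geq e_{3}$ gives
\[
e_{1}+e_{2}-1 \geq \frac{1}{2}\sum_{i=1}^{5} e_{i}-\Bigl(\frac{e_{4}}{2}+e_{5}\Bigr).
\]
Put $o_{j}=\ord_{\fp}(v_{j+1}/v_{j}-1)$ for $1 \leq j \leq 4$. Each $o_{j}$ is at least
$e_{5}$, and at least two of them are at least $e_{4}$. Therefore
\[
\frac{e_{4}}{2}+e_{5} \leq \frac{3}{4}(e_{4}+e_{5}) \leq \frac{3}{8}\sum_{j=1}^{4} o_{j}.
\]
Also $\sum_{\fp} o_{j}w_{\fp} \leq (k_{j+1}-k_{j})\log\alpha$, on taking the norm of
$\alpha^{2(k_{j+1}-k_{j})}-1$.

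At a real place, at most one $i$ has $|1+v_{i}|<1/2$, since $\alpha^{2}>6$. So, up to
$O(1)$, such a place contributes at least as much to the height of our projective point
as to the left-hand side of \eqref{eq:half}.

Summing over all places and using \eqref{eq:N}, we obtain
\[
h_{K_{X}+E}(P)-N^{(1)}(P)-\fd(P)
\geq \frac{H}{2}-2h_{0}-\Bigl(\frac{3k_{5}}{8}+1\Bigr)\log\alpha-O(1).
\]
As $k_{5} \geq 4$, we have $3k_{5}/8+1 \leq 5(k_{5}+2)/12$. By \eqref{eq:H}, the
right-hand side is at least
\[
\frac{h_{0}}{2}+\frac{h_{\infty}}{12}-O(1) \geq \frac{H}{12}-O(1).
\]

The map from $X$ given by the $\xi_{j}$ and $v_{1}$ is generically finite, and
$h(\gamma) \ll k_{5}\log\alpha \leq H$. Hence $h_{\cA}(P) \ll H$.
Theorem~\ref{thm:vojta}, with $\epsilon$ small, now shows that $H$ is bounded. So the
points $P$ have bounded height and degree, and there are only finitely many of them.
This is impossible, as they are generic and $\dim V \geq 1$.

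\subsection{$\dim V=\dim G$ and $m \geq 1$}\label{subsect:finite}

We show that all but finitely many terms of our sequence give a $T$-family with the
same $k_{i}$. The exponents $n_{i}$ will not depend on the term, and $n_{i}=n_{j}$ will
hold only when $k_{i}-k_{j}$ is constant.

Let $\pi \colon V' \to G$ be the normalisation of $G$ in $\Qbar(V)$, and regard the
points $P$ as points of $V'$. Apply Theorem~\ref{thm:kaw}, and choose a number field
over which everything is defined. As $\pi$ is finite and the coordinates of $\gamma$
are units, the points $P$ are $S$-integral for a fixed $S$. By the Chevalley--Weil
theorem, they lift to points $\widetilde{P} \in \widetilde{V}$ of bounded degree with
$\fd(\widetilde{P}) \leq \log\alpha+O(1)$. Their images $Q$ are generic in $Y$.

Suppose that $\dim Y>0$. Take a smooth compactification $X$ of a resolution of $Y$,
with simple normal crossings boundary $E$. Then $K_{X}+E$ is big and
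$N^{(1)}(Q)=O(1)$. Theorem~\ref{thm:vojta} gives $h_{\cA}(Q) \ll \log\alpha$. So every
character $\chi$ of $G/G'$ satisfies $h(\chi(\gamma)) \ll \log\alpha$. Since non-zero
linear forms in the $\ell_{j}$ are unbounded, $\chi$ does not involve
$\xi_{1},\ldots,\xi_{m}$. Thus $G'$ contains the torus $G_{0}=\bbG_{\mathrm{m}}^{m}$
with these coordinates. This is also true if $Y$ is a point, for then $G'=G$.

The fibre of $\widetilde{V} \to Y$ through $\widetilde{P}$ is a torus, finite over
$\gamma G'$. Taking $\widetilde{P}$ and $\gamma$ as origins makes this map an isogeny
of bounded degree. So there are a fixed integer $q \geq 1$ and, for each $P$, a
morphism $\phi \colon G_{0} \to V'$ with
\[
\phi(1)=P \qquad \text{and} \qquad \pi(\phi(x))=\gamma x^{q}.
\]

Choose $\mathbf{c} \in \bbZ^{m}$ so that distinct rows of $(M_{ij})$ give distinct
integers $n_{i}=q\sum_{j} M_{ij}c_{j}$. The first row is zero, because $k_{1}=0$, and
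some row is not, because $m \geq 1$. So the $n_{i}$ are not all equal. Restricting
$\phi$ to the points $s^{\mathbf{c}}=(s^{c_{1}},\ldots,s^{c_{m}})$ gives a rational map
\[
s \longmapsto \bigl(\gamma s^{q\mathbf{c}},z(s)\bigr) \in V
\]
which takes the value $P$ at $s=1$. Along it, $u_{i}=\alpha^{k_{i}}s^{n_{i}}$ and
\eqref{eq:conic} holds.

It remains to show that $z(s)$ is defined over $\bbF$. Let
$Z \subset \bbG_{\mathrm{m}}^{m+1} \times \bbP^{4}$ be the union of the Galois
conjugates of $V$ and of their images under $(\xi,z) \mapsto (\xi^{-1},z)$. With
finitely many exceptions, $P$ lies on no component of $Z$ other than $V$, and $V \to G$
is \'etale at $P$. Then $z(s)$ is the only germ at $s=1$ satisfying
\[
z(1)=z \qquad \text{and} \qquad \bigl(\gamma s^{q\mathbf{c}},z(s)\bigr) \in Z.
\]
Let $\sigma \in \operatorname{Gal}(\Qbar/\bbQ)$ act on coefficients, and recall that
$z$ is a rational point. If $\sigma$ fixes $\alpha$, then $z^{\sigma}(s)$ is such a
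germ. If $\sigma$ inverts $\alpha$, then it inverts $\gamma$, and $z^{\sigma}(1/s)$ is
such a germ. By uniqueness, the ratios of the coordinates of $z(s)$ lie in $\bbK(s)$
and are fixed by $\iota$. We have found the required $T$-family.

\subsection{Completion of the proof}

Suppose that part~(a) is false. Then there is a sequence of solutions with
$k_{5} \to \infty$ and $\bbK \neq \bbQ(\sqrt{2})$, in which either $T \to \infty$, or
$T$ is constant and not special. Here $m \geq 1$. By Subsections~\ref{subsect:big} and
\ref{subsect:finite}, all late terms give $T$-families.

By Lemma~\ref{lem:shape}, $T$ is special, and so $T \to \infty$. In
Lemma~\ref{lem:surface}, $N$ is fixed and $g$ is bounded, so we may take $g$ fixed too.
Thus the prime factors of $\Psi_{4g}(T)$ are bounded. But $\Psi_{4g}$ has at least two
distinct roots, since $g \geq 2$. By Siegel's theorem \cite{Sie}, the greatest prime
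factor of its values tends to infinity. This contradiction proves part~(a).

For part~(b), fix $\mathbf{k}$ and take a component of positive dimension of the
closure of the points $(\alpha,z)$. It has only countably many closed subsets over
$\Qbar$, so it contains a generic sequence of these points. For this sequence, $m=0$
and $V$ is the chosen component. Subsection~\ref{subsect:big} shows that
$\dim V=\dim G \leq 1$. So $V$ is a curve on which $\alpha$ is not constant. Part~(b)
follows on putting $T=\alpha+1/\alpha$. \qed

\section{Proofs of Theorems and Corollaries}\label{sect:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop}(a), only a fixed finite set of vectors $\mathbf{k}$ can
occur. By Proposition~\ref{prop}(b), for each of them the number of points $z$ with a
given $T$ is bounded independently of $T$. Each solution determines one equivalence
class. \qed

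\subsection{Proof of Theorem~\ref{thm:none}}

For a given $\mathbf{k}$, choose $i,j,l$ as in Lemma~\ref{lem:val} and put
$\delta=k_{j}-k_{i}$.

(a) Suppose that $(T,\mathbf{k},z)$ is a solution with $T$ odd. The integer
$V_{n}=\alpha^{n}+\alpha^{-n}$ is odd whenever $3 \nmid n$. Write
$\delta=2 \cdot 3^{c}n$, where $n$ is even and $3 \nmid n$. Then
$V_{n}=V_{n/2}^{2}-2$ is congruent to $3$ modulo $4$ and is not divisible by $3$. So
some prime $p \equiv 3 \pmod{4}$ with $p \neq 3$ divides $V_{n}$ to an odd power. It
does not divide $T^{2}-4$, for otherwise $V_{n} \equiv \pm 2 \pmod{p}$.

Let $\fp$ be a prime of $\bbK$ above $p$. It is unramified, and
\[
\ord_{\fp}(\alpha^{\delta}+1)=\ord_{\fp}(\alpha^{2n}+1)=\ord_{p}V_{n}
\]
is odd. The order of $\alpha$ modulo $\fp$ has $2$-adic valuation $\ord_{2}\delta+1$,
so $\alpha^{k_{l}} \not\equiv \pm\alpha^{k_{i}}$. Lemma~\ref{lem:local} now shows that
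the rational number $z_{i}/z_{j}$ is a square root of $-1$ modulo $p$. This is
impossible.

(b) Only $O(\log x)$ integers $t \leq x$ give $\bbK=\bbQ(\sqrt{2})$ or $T<T_{0}$. By
Proposition~\ref{prop}, the remaining solutions lie, with finitely many exceptions, on
finitely many curves over $\bbQ$ which dominate the $t$-line. Suppose that none of these
curves has a section over $\bbQ(t)$. Then the values of $t$ at their rational points
form a thin set, which contains only $O(\sqrt{x})$ positive integers up to $x$
\cite[Section~9.7]{Ser}.

So it is enough to show that \eqref{eq:conic} has no non-zero solution in $\bbQ(t)$ for
our $i,j,l$. When $T=t^{2} \pm 2$, write $t=s \mp 1/s$, so that $u_{i}=s^{2k_{i}}$. Let
$\zeta$ be a primitive $4\delta$-th root of unity. At $s=\zeta$ we have $u_{j}=-u_{i}$
and $u_{l} \neq \pm u_{i}$, and $D_{ij}$ has a simple zero. By Lemma~\ref{lem:local}, a
solution would give $\sqrt{-1} \in \bbQ(\zeta \mp 1/\zeta)$. But the automorphism
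$\zeta \mapsto \mp 1/\zeta$ fixes this field. As $\delta$ is even, it inverts
$\zeta^{\delta}$, which is a square root of $-1$. \qed

\subsection{Proof of Corollary~\ref{cor}}

Let $\varepsilon=(t+u\sqrt{d})/2$ be the least unit greater than $1$ of this form. It
has norm $-1$, and $T=t^{2}+2=du^{2}-2$ satisfies the hypotheses of
Theorem~\ref{thm:main}.

For a coprime solution, $X/Y^{2}$ is a square root of $d$ modulo $b$. Up to sign, there
are at most $2^{\omega(b)-1}$ such roots. If two solutions, with the sign of $X$ chosen
suitably, give the same root, then the quotient of the two numbers $X+Y^{2}\sqrt{d}$ is
a positive unit of norm $1$ in $\bbZ[\sqrt{d}]$. It is therefore a power of
$\varepsilon^{2}$. So more than $2^{\omega(b)+1}$ solutions give an exceptional
$T$-sequence.

Suppose that $b$ and $b'$ give equivalent sequences. Then
$X'+Y'^{2}\sqrt{d}=q(X+Y^{2}\sqrt{d})\varepsilon^{2k}$ with $q \in \bbQ$. By
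coprimality, $q$ is a unit at every odd prime. As $b'=q^{2}b$ and $bb'$ is odd, $b=b'$.
So at most $C$ values of $b$ occur. \qed

\subsection{Proof of Theorem~\ref{thm:c}}

Suppose that there is a sequence of pairs with $D=ab \to \infty$, each having three
solutions with $Y_{1}<Y_{2}<Y_{3}$. For any solution, $M=bY^{4}$ tends to infinity and
$aX^{2} \sim M$. The $abc$ inequality gives
$M^{1-\epsilon} \ll abXY \ll D^{1/2}M/Y$ for every $\epsilon>0$. Since
$M \leq DY^{4}$, we obtain
\begin{equation}\label{eq:abc}
Y_{3} \leq D^{1/2+o(1)}.
\end{equation}

Put
\[
\varphi_{i}=\log\frac{X_{i}\sqrt{a}+Y_{i}^{2}\sqrt{b}}{\sqrt{|c|}}
=\frac{1}{2}\log b+2\log Y_{i}+O(1).
\]
Let $\psi=\sum m_{i}\varphi_{i}$, where the $m_{i}$ are fixed integers with even sum.
Expanding $e^{\pm\psi}$ shows that $|c|^{\sum|m_{i}|/2}\sinh\psi$ is an integer multiple
of $\sqrt{D}$. Hence
\begin{equation}\label{eq:gap}
\psi=0 \qquad \text{or} \qquad |\psi| \geq \tfrac{1}{2}\log D-O(1).
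\end{equation}
In particular, $Y_{i+1} \gg D^{1/4}Y_{i}$. With \eqref{eq:abc}, this forces
$Y_{i}=D^{(i-1)/4+o(1)}$. By \eqref{eq:gap} again,
$\varphi_{1}-2\varphi_{2}+\varphi_{3}=0$.

Now $Y_{i}^{2}\sqrt{b/|c|}$ is $\sinh\varphi_{i}$ if $c>0$, and is $\cosh\varphi_{i}$ if
$c<0$. In both cases,
\[
\bigl|Y_{2}^{4}-(Y_{1}Y_{3})^{2}\bigr|
=\frac{|c|}{b}\sinh^{2}(\varphi_{2}-\varphi_{1})=\frac{D^{1+o(1)}}{b}.
\]
The left-hand side is a non-zero difference of squares, so it is at least $Y_{2}^{2}$.
Thus $b \leq D^{1/2+o(1)}$. The reverse inequality follows from $a \leq bY_{1}^{4}+c$.
Therefore $\varphi_{2}-3\varphi_{1}=o(\log D)$, and \eqref{eq:gap} gives
$\varphi_{2}=3\varphi_{1}$. So $\varphi_{3}=5\varphi_{1}$, and
\[
(Y_{3}/Y_{1})^{2}=\theta^{2} \pm \theta-1,
\quad \text{where} \quad
\theta=2\cosh 2\varphi_{1}=\frac{2(aX_{1}^{2}+bY_{1}^{4})}{|c|}.
\]
Hence the integer $(2c\theta \pm c)^{2}-5c^{2}$ is a square. This is impossible once
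$\theta$ is large. \qed

\section{Examples}\label{sect:egs}

\subsection{Examples for Theorem~\ref{thm:main}}

For $n \geq 1$, let $q=F_{6n-1}$ and $r=F_{6n+1}$ be Fibonacci numbers. They are odd
and satisfy $q^{2}+r^{2}+1=3qr$. Put $T=q^{2}+(qr-3)^{2}/4$. Then
\[
\Bigl(\frac{qr-3}{2}\Bigr)^{2}, \qquad 1, \qquad q^{2}, \qquad
\Bigl(\frac{q^{2}r+3q-2r}{2}\Bigr)^{2}
\]
are consecutive terms of a $T$-sequence. For $n=1$, we have $T=986$ and the terms are
$31^{2}$, $1$, $5^{2}$ and $157^{2}$.

These terms give a rational point on the genus one curve
\[
z_{1}^{2}+z_{3}^{2}=Tz_{2}^{2}, \qquad z_{2}^{2}+z_{4}^{2}=Tz_{3}^{2}.
\]
The curve maps onto $y^{2}=x(x+1)(x+T^{2})$ with $x=-Tz_{2}^{2}/z_{3}^{2}$. Our point
has $x=-T/q^{2}$, which is not an integer because $4T \equiv 9 \pmod{q}$. By the
Nagell--Lutz theorem, its image has infinite order. So both curves have infinitely many
rational points.

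If $z_{2}$ and $z_{3}$ are taken to be coprime integers, then
$z_{2}^{4}-Tz_{2}^{2}z_{3}^{2}+z_{3}^{4}$ depends only on the equivalence class of the
sequence. By Thue's theorem, each class arises only finitely often. So, for each of
these $T$, infinitely many inequivalent $T$-sequences contain four distinct squares.

Finally, $4(T-2)=F_{6n}(F_{6n}^{3}-4q)$. If $5$ divides $n$ exactly once, then it
divides $T^{2}-4$ exactly once, and so $\bbK \neq \bbQ(\sqrt{2})$. Hence infinitely many
of these $T$ satisfy the hypotheses of Theorem~\ref{thm:main}.

Four squares also occur in the sequences \eqref{eq:voutier}, as Voutier observed in
\cite{V1}. For instance, with $t=10$ and $T=98$ we can have
$(y_{-3},y_{-1},y_{0},y_{1})=(623^{2},7^{2},29^{2},287^{2})$.

\subsection{Examples for Theorem~\ref{thm:c}}

For $n \geq 1$, the equation $X^{2}-(4n^{4}-1)Y^{4}=1$ has the solutions $(2n^{2},1)$
and $(8n^{4}-1,2n)$. The equation
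\[
(n^{2}+n)X^{2}-(n^{2}+n+1)Y^{4}=-1,
\]
studied in \cite{BTW}, has the solutions $(1,1)$ and $(4n^{2}+4n+3,2n+1)$. Multiplying
by $|c|$ gives, for every $c \neq 0$, infinitely many pairs $(a,b)$ with two solutions.

\begin{thebibliography}{99}

\bibitem{Akh} S. Akhtari, \emph{The Diophantine equation $aX^{4}-bY^{2}=1$},
J. Reine Angew. Math. \textbf{630} (2009), 33--57.

\bibitem{AAC} Alp\"oge, Anonymous and Claude, Project~11 in the repository
\texttt{AndrewVSutherland/alpoge-anon-claude} (2026). Described in Z. Wu,
arXiv:2612.33538, Section~1.3.

\bibitem{BTW} M. A. Bennett, A. Togb\'e and P. G. Walsh, \emph{A generalization of a
theorem of Bumby on quartic Diophantine equations}, Int. J. Number Theory \textbf{2}
(2006), 195--206.

\bibitem{Ber} L. Berger, \emph{Towers of surfaces dominated by products of curves and
elliptic curves of large rank over function fields}, J. Number Theory \textbf{128}
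(2008), 3013--3030.

\bibitem{Cohn} J. H. E. Cohn, \emph{Some quartic Diophantine equations}, Pacific J.
Math. \textbf{26} (1968), 233--243.

\bibitem{Kaw} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio
Math. \textbf{43} (1981), 253--276.

\bibitem{OAI} OpenAI, preprint proving Vojta's conjecture with truncated counting
functions for points of bounded degree (2026). Cited here as reported in
arXiv:2612.40668; see also arXiv:2612.25347 and arXiv:2612.50279.

\bibitem{Pet} A. Peth\H{o}, \emph{Perfect powers in second order linear recurrences},
J. Number Theory \textbf{15} (1982), 5--13.

\bibitem{Ser} J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.

\bibitem{SS} T. N. Shorey and C. L. Stewart, \emph{On the Diophantine equation
$ax^{2t}+bx^{t}y+cy^{2}=d$ and pure powers in recurrence sequences}, Math. Scand.
\textbf{52} (1983), 24--36.

\bibitem{Sie} C. L. Siegel, \emph{Approximation algebraischer Zahlen}, Math. Z.
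\textbf{10} (1921), 173--213.

\bibitem{Ulm} D. Ulmer, \emph{On Mordell--Weil groups of Jacobians over function
fields}, J. Inst. Math. Jussieu \textbf{12} (2013), 1--29.

\bibitem{Voj1} P. Vojta, \emph{A more general $abc$ conjecture}, Internat. Math. Res.
Notices (1998), no.~21, 1103--1116.

\bibitem{Voj2} P. Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem},
Contemp. Math. \textbf{270} (2000), 261--274.

\bibitem{V1} P. M. Voutier, \emph{Bounds on the number of squares in recurrence
sequences}, J. Number Theory \textbf{265} (2024), 291--343.

\bibitem{V2} P. M. Voutier, \emph{Sharp bounds on the number of squares in recurrence
sequences and solutions of $X^{2}-(a^{2}+b)Y^{4}=-b$}, arXiv preprint (first version
2018).

\bibitem{V3} P. M. Voutier, \emph{Bounds on the number of squares in recurrence
sequences: $y_{0}=b^{2}$ (I)}, J. Number Theory.

\bibitem{Zan} U. Zannier, \emph{Hilbert irreducibility above algebraic groups}, Duke
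Math. J. \textbf{153} (2010), 397--425.

\end{thebibliography}

\end{document}
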